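\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\leqc}{\leq^{\circ}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\minQ}{\min\nolimits_Q}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Dual Ramsey degrees of countable linear orders]{A dual Silver theorem for arbitrary patterns and the dual Ramsey degrees of countable linear orders}
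\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawach and Todorcevic proved dual Silver and dual Ramsey theorems for equivalence relations on a countable limit ordinal whose minimal representatives follow an alternating pattern. We extend their theorems to all patterns. We then drop the restriction to a pattern and compute, for every countable linear order and every $k$, the big dual Ramsey degree of the equivalence relations with $k$ classes. For $k\geq 3$ the degree is finite exactly for the ordinals below $\omega^2$. For $k=2$ it is finite exactly when the finite condensation of the order is an ordinal below $\omega^2$. In particular, we find all countable linear orders which satisfy the unrestricted dual Ramsey theorem, and we do the same for the dual Silver theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $L$ is a countably infinite linear order with a least element $0$. We consider equivalence relations $E$ on $L$ in which every class has a least element, and we write $p(E)$ for the set of these minimal representatives. Let $\E_k(L)$ consist of the relations with exactly $k$ classes, and call $E$ \emph{full} if $p(E)$ is isomorphic to $L$. These are the kernels of the rigid surjections $L\to k$ and $L\to L$, respectively. (If $L$ had no least element, $\E_k(L)$ would be empty.) We write $F\leq E$ when $F$ is coarser than $E$, and $\X\restriction E$ for $\{F\in\X : F\leq E\}$. A set of relations is \emph{Souslin measurable} if it lies in the least field which contains the open sets of the product topology and is closed under the Souslin operation.

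The dual Ramsey theorem of Carlson and Simpson \cite{CS}, in the form given in \cite[Chapter 5.6]{T}, says that a finite Souslin measurable colouring of $\E_k(\omega)$ is constant on $\E_k(\omega)\restriction F$ for some full $F$. The dual Silver theorem says the same for colourings of the full relations on $\omega$. Kawach and Todorcevic \cite{KT} extended both results to countable limit ordinals, for relations whose minimal representatives alternate between the copies of $\omega$ in a prescribed way. They asked for a characterization of the linear orders which satisfy a version of the dual Ramsey theorem. The goal of this paper is to remove the alternation requirement and to solve this problem, in terms of Ramsey degrees, for countable orders.

Let $\alpha$ be a countable limit ordinal. Its \emph{blocks} are the intervals $[\omega\cdot\xi,\omega\cdot\xi+\omega)$. Fix an ordering $\prec$ of $\alpha$ of type $\omega$ which starts with $0$ and agrees with the usual order on each block. A \emph{record} of a set is a member which is smaller than all its $\prec$-earlier members. Given $E$, number the classes not containing $0$ in order of first appearance, list the records of all these classes in $\prec$-order, and replace each record by the pair consisting of its class number and its block. The resulting sequence is the \emph{pattern} of $E$. Thus a pattern is any finite or infinite sequence of pairs $(i,K)$ in which the numbers $i$ first appear in the order $0,1,2,\dots$ and the blocks paired with any one number strictly decrease. Let $\E^\tau(\alpha)$ be the set of relations with pattern $\tau$. Call $E$ \emph{simple} if each class has just one record and $p(E)$ meets each block in an infinite set.

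\begin{thm}\label{main1}
Let $\alpha$ be a countable limit ordinal, let $E$ be simple and let $\tau$ be any pattern. For every finite Souslin measurable colouring of $\E^\tau(\alpha)$ there is $F\leq E$, with the same pattern as $E$, such that $\E^\tau(\alpha)\restriction F$ is non-empty and monochromatic.
\end{thm}

The spaces $\E_\infty(\omega\cdot l)$ and $\E^f_\infty(\alpha)$ of \cite{KT} are the sets $\E^\tau(\alpha)$ for particular patterns of simple relations. So \cite[Theorems 1.3 and 1.4]{KT}, for the product topology, are instances of the case in which $\tau$ is the pattern of $E$.

For $\alpha=\omega\cdot l$ we can start from any full relation and say exactly which patterns are unavoidable. Number the blocks $0,\dots,l-1$. A pattern is \emph{gapless} if the blocks paired with each number are $l-1,l-2,\dots,j$ for some $j$ depending on that number.

\begin{thm}\label{main2}
Let $E$ be a full relation on $\alpha=\omega\cdot l$ and let $\tau$ be gapless. Then $E$ has a coarsening with pattern $\tau$. Moreover, for every finite Souslin measurable colouring of $\E^\tau(\alpha)$ there is a full $F\leq E$ such that $\E^\tau(\alpha)\restriction F$ is monochromatic and all coarsenings of $F$ have gapless patterns.
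\end{thm}

For $l\geq2$ the alternating pattern is not gapless, so such an $F$ has no coarsening in the space of \cite{KT}.

We now colour all of $\E_k(L)$. The \emph{big dual Ramsey degree} $\deg_k(L)$ is the least $d$ such that every finite Souslin measurable colouring of $\E_k(L)$ takes at most $d$ values on $\E_k(L)\restriction F$ for some full $F$. It is $\infty$ if there is no such $d$. Our lower bounds use only Borel colourings, so they also apply to the Borel degrees considered by D\v zuklevski and Ma\v sulovi\'c \cite{DM}. Put $\gamma_l(0)=1$ and
$$\gamma_l(j)=\frac1{j!}\sum_{1\leq r_1,\dots,r_j\leq l}\frac{(r_1+\dots+r_j)!}{r_1!\cdots r_j!}.$$
This counts the partitions of the sets $\{1,\dots,N\}$, $N\geq 0$, into $j$ pieces of size at most $l$; see \cite{AS}. Let $\rho(n,j,k)$ count the partitions of $\{1,\dots,n+j\}$ into $k$ pieces in which $1,\dots,j$ lie in different pieces.

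\begin{thm}\label{main3}
Let $k\geq3$. Then $\deg_k(L)$ is finite if and only if $L$ is an ordinal below $\omega^2$, and
$$\deg_k(\omega\cdot l+n)=\sum_{j=1}^k\gamma_l(j-1)\,\rho(n,j,k).$$
\end{thm}

For example, $\deg_3(\omega\cdot2)=7$, $\deg_4(\omega\cdot2)=37$ and $\deg_3(\omega\cdot3)=31$.

For two classes the threshold is different. Write $x\sim y$ if only finitely many points lie between $x$ and $y$. The ordered quotient $L/{\sim}$ is the \emph{finite condensation} of $L$. Two orders are \emph{equimorphic} if each embeds in the other. As usual, $X\cdot\omega$ means $X+X+\cdots$.

\begin{thm}\label{main4}
The degree $\deg_2(L)$ is finite if and only if $L/{\sim}$ is an ordinal below $\omega^2$. In that case $L\setminus\{0\}$ is equimorphic to a sum $Q_s+\dots+Q_1$ of orders of the six types listed below. Take a shortest such sum, let $n_i$ be the number of singletons among $Q_1,\dots,Q_{i-1}$, and put $N_0=1$ and
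\[N_i=\begin{cases}
N_{i-1}+2^{n_i}&\text{if $Q_i$ is $1$, $\omega$ or $\omega^*$},\\
2N_{i-1}&\text{if $Q_i$ is $\omega\cdot\omega$ or $\omega^*\cdot\omega$},\\
3N_{i-1}&\text{if $Q_i$ is $(\omega^*+\omega)\cdot\omega$}.
\end{cases}\]
Then $\deg_2(L)=N_s-1$. In particular, $\deg_2(\alpha)=\infty$ for $\omega^3\leq\alpha<\omega_1$, and
$$\deg_2(\omega^2\cdot m+\omega\cdot l+n)=2^{m+n}(l+1)-1.$$
\end{thm}

The unrestricted forms of the two classical theorems therefore hold for very few orders.

\begin{thm}\label{main5}
\begin{enumerate}[(i)]
\item $\deg_2(L)=1$ if and only if $L$ is equimorphic to $\omega$, $1+\omega^*$, $\omega^2$ or $1+\omega^*\cdot\omega$.
\item For $k\geq3$, $\deg_k(L)=1$ if and only if $L\cong\omega$.
\item Every finite Souslin measurable colouring of the full relations on $L$ is constant on the full coarsenings of some full relation if and only if $L\cong\omega+n$ for some $n<\omega$.
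\end{enumerate}
\end{thm}

In (i), the case of $\omega$ is due to Carlson and Simpson, and the case of $1+\omega^*$ is Hindman's finite unions theorem \cite{H}. For comparison, the ordinary big Ramsey degrees of a countable ordinal are all finite exactly below $\omega^\omega$ \cite{MS}. They were computed in \cite{BGHR}, and other countable orders are studied in \cite{M}.

Section 2 collects the background. In Section 3 we prove a pigeonhole principle for words with labelled positions. Section 4 derives Theorems \ref{main1} and \ref{main2} and the formula of Theorem \ref{main3}, and Section 5 derives the formula of Theorem \ref{main4}. The colourings which witness infinite degrees are in Section 6.

\section{Preliminaries}

\subsection{Ramsey spaces}

We need the two-sorted setting of \cite[Chapter 4]{T}. It consists of sets $\R$ and $\cS$, a quasiorder $\leq$ on $\cS$, a relation ${\leqc}\subseteq\R\times\cS$ such that $A\leqc X\leq Y$ implies $A\leqc Y$, and approximation maps $r_n$ on $\R$ and $s_n$ on $\cS$, for $n<\omega$. We write $a\sqsubseteq b$ if $a$ and $b$ are approximations of one object and $a$ is not later than $b$. Put
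$$[a,Y]=\{A\leqc Y:(\exists n)\,r_n(A)=a\},\qquad [d,Y]=\{X\leq Y:s_d(X)=s_d(Y)\}.$$
In the axioms, $a,b$ are $r$-approximations and $x,y$ are $s$-approximations.

\begin{itemize}
\item[\textbf{A.1.}] The map $r_0$ is constant, the maps $r_n$ separate points, and $r_n(A)=r_m(A')$ implies $n=m$ and $r_i(A)=r_i(A')$ for $i\leq n$. The same holds for $s$.
\item[\textbf{A.2.}] There are a relation $a\leqc_\fin x$ and a quasiorder $y\leq_\fin x$, in both of which each $x$ has finitely many predecessors, such that:
\begin{enumerate}
\item $X\leq Y$ iff $(\forall n)(\exists m)\,s_n(X)\leq_\fin s_m(Y)$;
\item $A\leqc Y$ iff $(\forall n)(\exists m)\,r_n(A)\leqc_\fin s_m(Y)$;
\item $a\leqc_\fin x\leq_\fin y$ implies $a\leqc_\fin y$;
\item $a\sqsubseteq b\leqc_\fin x$ implies $a\leqc_\fin y$ for some $y\sqsubseteq x$.
\end{enumerate}
\item[\textbf{A.3.}] Suppose $d=\depth_Y(a):=\min\{n:a\leqc_\fin s_n(Y)\}$ exists.
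\begin{enumerate}
\item $[a,X]\neq\emptyset$ for all $X\in[d,Y]$.
\item If $X\leq Y$ and $[a,X]\neq\emptyset$, then $[a,Y']\subseteq[a,X]$ for some $Y'\in[d,Y]$.
\end{enumerate}
\item[\textbf{A.4.}] If $a$ is an $n$th approximation and $[a,Y]\neq\emptyset$, then every $2$-colouring of the $(n+1)$st approximations is constant on $r_{n+1}[a,X]$ for some $X\in[\depth_Y(a),Y]$.
\end{itemize}

A set $\X\subseteq\R$ is \emph{Ramsey} if for each non-empty $[a,Y]$ there is $X\in[\depth_Y(a),Y]$ such that $[a,X]$ is contained in or disjoint from $\X$. It is \emph{Baire} if for each non-empty $[a,Y]$ there are $b\sqsupseteq a$ and $X\leq Y$ such that $[b,X]$ is non-empty and is contained in or disjoint from $\X$.

\begin{thm}[Abstract Ramsey Theorem {\cite[Chapter 4]{T}}]\label{art}
Suppose A.1--A.4 hold and the sequences $(s_n(X))_{n<\omega}$, $X\in\cS$, form a closed set in the product of discrete spaces. Then the Ramsey sets are exactly the Baire sets, and they form a field closed under the Souslin operation.
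\end{thm}

We will also use the standard facts that Souslin measurability is preserved by continuous preimages and implies the Baire property in every Polish subspace.

\subsection{Linear orders}

A \emph{rigid surjection} between linear orders is a surjection $f$ whose fibres have least elements and for which $y\mapsto\min f^{-1}(y)$ is increasing. Such maps are closed under composition. The next observation has an analogue in \cite{DM}.

\begin{lem}\label{equi}
If $L$ and $L'$ are equimorphic, then $\deg_k(L)=\deg_k(L')$.
\end{lem}
\begin{proof}
An embedding $L'\to L$ may be assumed to preserve $0$. Its inverse, extended by the value $0$, is a rigid surjection $u:L\to L'$. Similarly we get $u':L'\to L$. Let $c$ colour the rigid surjections $L\to k$. If $f:L'\to L'$ reduces $g\mapsto c(g\circ u)$ to $d$ colours, then $u'\circ f\circ u$ reduces $c$ to at most $d$ colours.
\end{proof}

A non-empty order is \emph{indecomposable} if, whenever it is cut into finitely many intervals, one of them contains a copy of it. This property is invariant under equimorphism. An infinite indecomposable order embeds in the complement of each of its finite subsets. By a theorem of Laver \cite{La} (see also \cite[Chapter 10]{R}), every countable order is a finite sum of indecomposable orders. The following fact about such sums is standard.

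\begin{lem}\label{parts}
Let $Q=Q_s+\dots+Q_1$ be a sum of indecomposable orders which does not embed in the sum of a proper subfamily of them. Then every copy of $Q$ in $Q$ meets each $Q_i$ in a set containing a copy of $Q_i$.
\end{lem}
\begin{proof}
Given an embedding $e:Q\to Q$, choose $j(i)$ such that $e[Q_i]\cap Q_{j(i)}$ contains a copy of $Q_i$. The map $j$ is non-decreasing, and $Q$ embeds in the union of the $Q_{j(i)}$. So $j$ is onto, and hence is the identity.
\end{proof}

When $L$ is enumerated by $\prec$, words such as ``first'' and ``after'' refer to $\prec$, while ``least'', ``above'' and ``below'' refer to $L$. A finite set meets only finitely many classes of a relation $F$. Hence every infinite subset of $p(F)$ contains the minimum of a class lying entirely after any given point. We use this without comment.

\section{A pigeonhole principle for labelled words}

We begin with a left-variable Hales--Jewett theorem. When $s\in\Sigma$ it is essentially \cite[Theorem 4.2]{KT}. The additional feature is that the letter $s$ may be substituted for the variable without occurring as a constant in the variable words. The proof adapts the idempotent argument of \cite[Theorem 2.37]{T} and \cite{KT}. We write $x[\lambda]$ for the result of replacing the variable $v$ by $\lambda$ in $x$.

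\begin{lem}\label{hj}
Let $\Sigma$ be a non-empty alphabet, let $s$ be a letter, and let $\Lambda_n\subseteq\Sigma\cup\{s\}$ be finite for $n<\omega$. For every finite colouring of $(\Sigma\cup\{s\})^{<\omega}$ there are $w\in(\Sigma\cup\{s\})^{<\omega}$ and $x_n\in(\Sigma\cup\{v\})^{<\omega}$, each $x_n$ beginning with $v$, such that all strings
$$w\,x_0[\lambda_0]\cdots x_{n-1}[\lambda_{n-1}]\qquad(n\geq0,\ \lambda_i\in\Lambda_i)$$
have the same colour.
\end{lem}
\begin{proof}
Ultrafilters on strings are multiplied by the rule that $P\in\U\V$ iff $\{x:\{y:xy\in P\}\in\V\}\in\U$. Substitutions extend to homomorphisms. Idempotents are ordered by $\V\leq\W$ iff $\V\W=\W\V=\V$. In a compact right topological semigroup $S$, minimal idempotents exist, there is one below every idempotent, and $\V S\V$ is a group for each minimal idempotent $\V$; see \cite[Chapters 1 and 2]{HS}.

Let $\W$ be a minimal idempotent of $\beta(\Sigma^{<\omega})$, and let $\V\leq\W$ be a minimal idempotent of $S=\beta((\Sigma\cup\{v\})^{<\omega})$. For $\mu\in\Sigma$ we have $\V[\mu]\leq\W$, so $\V[\mu]=\W$. Let $\Z$ be the inverse of $\V v\V$ in the group $\V S\V$ and put $\U=v\Z$. Then $\U$ concentrates on strings beginning with $v$, and $\V\U=\V$ and $\U\V=\U$. It follows that $\U\W=\U\U=\U$.

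Write $\U_\lambda=\U[\lambda]$ and $\W'=\V[s]$. Substitution gives $\W\U_\mu=\W$ for $\mu\in\Sigma$, as well as $\U_\lambda\W=\U_\lambda$ and $\W'\W=\W'\U_s=\W'$. Consequently
$$\U_\lambda\U_\mu=\U_\lambda,\qquad \U_s\U_s=\U_s,\qquad \W'\U_\lambda=\W'\qquad(\mu\in\Sigma,\ \lambda\in\Sigma\cup\{s\}).$$
Let $\Gamma_n=\{1,\U_s\}\cup\{\U_\lambda,\U_\lambda\U_s:\lambda\in\Lambda_n\}$, where $1$ is the empty string. These sets are finite, $\W'\Gamma_0=\{\W'\}$, and $\U_\lambda\Gamma_{n+1}\subseteq\Gamma_n$ for $\lambda\in\Lambda_n$.

Let $P$ be the colour class in $\W'$. Call a string $u$ \emph{$n$-good} if $P\in u\Y$ for all $\Y\in\Gamma_n$. Such a string belongs to $P$. Since $\W'\Gamma_0=\{\W'\}$, there is a $0$-good $w$. If $u$ is $n$-good and $\lambda\in\Lambda_n$, then $u\,x[\lambda]$ is $(n+1)$-good for $\U$-almost all $x$. At stage $n$ we have finitely many $n$-good strings $w\,x_0[\lambda_0]\cdots x_{n-1}[\lambda_{n-1}]$, so one $x_n$ serves for all of them.
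\end{proof}

For the rest of this section fix a linearly ordered set $B$ of \emph{labels}, a subset $B^*\subseteq B$, an integer $d_0$ and a surjection $\sigma:\omega\to B$. We assume that the labels $\sigma(t)$, $t<d_0$, occur only once, and that every other label is \emph{recurrent}, meaning that it occurs infinitely often. In applications the labels are blocks, and $B^*$ consists of the blocks of type $\omega^*$.

A \emph{word} is a map $g$ from an initial segment of $\omega$ to $\omega\cup\{*\}$. The blank $*$ will stand for the class of $0$, and in compositions we set $g(*)=*$. A position $t$ is a \emph{record} of $g$ if $g(t)\neq*$ and $\sigma(t)<\sigma(t')$ for all $t'<t$ with $g(t')=g(t)$. The \emph{symbol} of $g$ at $t$ is $(g(t),\sigma(t))$. The \emph{pattern} of $g$ is the sequence of its symbols at its records.

Let $\M$ be the set of infinite words $f$ which take every value $n<\omega$ and, with $\hat f(n)=\min f^{-1}(n)$, satisfy:
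\begin{enumerate}[(a)]
\item $\hat f$ is increasing and $\sigma(\hat f(n))=\sigma(n)$;
\item if $f(t)=n$, then $\sigma(t)\geq\sigma(n)$;
\item if $f(t)=n$ and $\sigma(t)=\sigma(n)\in B^*$, then $t<\hat f(n+1)$.
\end{enumerate}
This is a monoid under $ef=e\circ f$, and $\widehat{ef}=\hat f\circ\hat e$. To check (c) for $ef$, let $f(t)=m$, $e(m)=n$ and $\sigma(t)=\sigma(n)\in B^*$. Then $\sigma(m)=\sigma(n)$, so $t<\hat f(m+1)\leq\hat f(\hat e(n+1))$. Let $\M_d$ be the submonoid of those $f$ which are the identity below $d$. Note that $\M=\M_{d_0}$.

The monoid acts on infinite words by $gf=g\circ f$. If $a$ has finite length $d>0$, let $af$ be the restriction of $a\circ f$ to $[0,\hat f(d-1)]$. The empty word is fixed. Thus $af=a$ for $f\in\M_{|a|}$. By (a) and (b), the records of $gf$ are the images under $\hat f$ of the records of $g$. So the action preserves patterns.

A symbol $(j,q)$ is \emph{free} for a finite word $a$ if one of the following holds:
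\begin{enumerate}[(F1)]
\item $j=*$;
\item $a(t)=j$ for some $t$ such that $\sigma(t)<q$ or $\sigma(t)=q\notin B^*$;
\item $(j,q)$ is the last symbol of $a$.
\end{enumerate}
For $i\in\omega\cup\{*\}$ and a recurrent label $p$, let $\Ext(a,i,p)$ be the set of finite words $b$ properly extending $a$ whose last symbol is $(i,p)$ and whose other new symbols are free for $a$. It contains finitely many words of each length.

\begin{lem}\label{inv}
If $b$ properly extends $a$ and $f\in\M$, then $b\in\Ext(a,i,p)$ if and only if $bf\in\Ext(af,i,p)$.
\end{lem}
\begin{proof}
The words $a$ and $af$ have the same last symbol, and each letter has the same least label in both. So they have the same free symbols. The symbol of $b$ at $n$ is that of $bf$ at $\hat f(n)$, which gives one implication.

For the other, let $b\in\Ext(a,i,p)$ and $|af|\leq t<|bf|-1$, and suppose $f(t)=n$ and $b(n)=j\neq*$. If $n\geq|a|$, then $(j,\sigma(n))$ is free, and hence so is $(j,\sigma(t))$ by (b). If $n<|a|$, then (F2) applies unless $\sigma(t)=\sigma(n)\in B^*$. In that case (c) forces $n=|a|-1$, and (F3) applies.
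\end{proof}

\begin{thm}\label{php}
Let $|a|=d\geq d_0$. For every finite colouring $\chi$ of $\Ext(a,i,p)$ there is $f\in\M_d$ such that $b\mapsto\chi(bf)$ is constant on $\Ext(a,i,p)$.
\end{thm}
\begin{proof}
Let $\Sigma$ be the set of symbols with recurrent label which satisfy (F1) or (F2). At most one other symbol with recurrent label is free. Call it $s$, and if there is none, let $s\in\Sigma$ be arbitrary.

We \emph{place} a string of symbols after $a$ by writing each symbol in turn at the next position with the right label, filling skipped positions with $*$. Colour $u\in(\Sigma\cup\{s\})^{<\omega}$ by the $\chi$-colour of the word obtained by placing $u$ followed by $(i,p)$. For $n\geq d$, let $\Lambda_n$ be the finite set of free symbols with label $\sigma(n)$. Lemma \ref{hj} gives $w$ and $x_d,x_{d+1},\dots$.

Place the string $wx_dx_{d+1}\cdots$, giving the variable of $x_n$ the label $\sigma(n)$. Let $f$ be the identity below $d$. Let it send the variable positions of $x_n$ to $n$, and the blank positions from $d$ on to $*$. Send a position carrying $(j,q)\in\Sigma$ with $j\neq*$ to some $t<d$ witnessing (F2). If $s\notin\Sigma$, send the positions carrying $s$ to $d-1$. These last positions all belong to $w$, so they precede $\hat f(d)$. Hence $f\in\M_d$.

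Let $b\in\Ext(a,i,p)$ have last position $n$, and let $\lambda_m$ be its symbol at $m$. Since $x_n$ begins with the variable and $\sigma(n)=p$, the word $bf$ is obtained by placing $w\,x_d[\lambda_d]\cdots x_{n-1}[\lambda_{n-1}]$ followed by $(i,p)$. Its colour is therefore independent of $b$.
\end{proof}

\section{Equivalence relations with a prescribed pattern}

In this section $B$ is the set of blocks of $\alpha$, $B^*=\emptyset$ and $d_0=0$. Let $\R_\tau$ be the set of infinite words with pattern $\tau$. Since all labels are recurrent, a finite word whose pattern is an initial segment of $\tau$ extends to a member of $\R_\tau$. Also $\M=\R_{\tau_0}$ for $\tau_0=((n,\sigma(n)))_{n<\omega}$.

Suppose $\tau$ is infinite. For $g\in\R_\tau$, let $r_n(g)$ be the shortest initial segment of $g$ with $n$ records, and define $s_n$ on $\M$ in the same way. Both $g\leqc f$ and, for $g\in\M$, $g\leq f$ mean that $g=g'f$ for some word $g'$. Such a $g'$ has the same pattern as $g$.

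\begin{thm}\label{space}
For every infinite pattern $\tau$, the structure $(\R_\tau,\M,\leq,\leqc,r,s)$ satisfies the hypotheses of Theorem \ref{art}.
\end{thm}
\begin{proof}
A.1 is immediate. The union of a coherent sequence of $s$-approximations has pattern $\tau_0$, so $\M$ is closed. For both relations in A.2, put $a$ below $x$ if the two words have equal length and $a=u\circ x$ for some word $u$. The letters of an approximation are smaller than its length, which gives finiteness. Conditions (1)--(3) follow from the definition. For (4), the last position of $a$ is a record of $b$, hence a record of $x$, so we can take $y=x\restriction|a|$.

Now $\depth_f(a)=d$ means that $a=a'f$ for an approximation $a'$ of length $d$. In that case $[d,f]=\M_df$, and for $e\in\M_d$ we have
$$[a,ef]=\{gef:g\in\R_\tau,\ g\text{ extends }a'\}.$$
This gives A.3(1). If $(i,p)$ is the next term of $\tau$, then the approximations immediately following $a'$ are exactly the members of $\Ext(a',i,p)$. So A.4 follows from Theorem \ref{php}.

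For A.3(2), suppose $e\in\M$ and $[a,ef]\neq\emptyset$. Then $a'=a''e$ for a word $a''$ of some length $m$. Choose $m\leq n_d<n_{d+1}<\cdots$ with $\sigma(n_j)=\sigma(j)$. Define $e'\in\M_d$ by setting, for $t\geq d$,
\[e'(t)=\begin{cases}\hat e(e(t))&\text{if }e(t)<m,\\ j&\text{if }e(t)=n_j,\\ *&\text{otherwise}.\end{cases}\]
If $g$ extends $a'$, then $ge'$ is constant on each fibre of $e$ and is blank on $e^{-1}(*)$. Hence $[a,e'f]\subseteq[a,ef]$.
\end{proof}

\begin{cor}\label{silver}
For every pattern $\tau$ and every finite Souslin measurable colouring $c$ of $\R_\tau$, there is $f\in\M$ such that $\R_\tau f$ is monochromatic.
\end{cor}
\begin{proof}
For infinite $\tau$, sets depending on finitely many coordinates are Baire. So all Souslin measurable sets are Ramsey, and we apply this to each colour in turn.

If $\tau$ is finite with $j$ letters, extend it to $\tau'$ by the terms $(j+n,\sigma(0))$, $n<\omega$. Let $\pi:\R_{\tau'}\to\R_\tau$ replace the new letters by $*$, and choose $f$ for $c\circ\pi$. Take $e\in\M$ which is blank at infinitely many positions with label $\sigma(0)$. Then $\R_\tau e\subseteq\pi[\R_{\tau'}]$, so $\R_\tau ef\subseteq\pi[\R_{\tau'}f]$ is monochromatic.
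\end{proof}

Suppose $C_0,C_1,\dots$ are distinct classes of $E$ not containing $0$. An infinite word $g$ defines a relation $E_g\leq E$: for each letter $i$ of $g$, merge the $C_n$ with $g(n)=i$, and put all remaining points in the class of $0$. The map $g\mapsto E_g$ is continuous. We always number the letters of $g$ in order of first appearance.

\begin{proof}[Proof of Theorem \ref{main1}]
List all classes $C_n$ of $E$ not containing $0$ in order of first appearance, and let $\sigma(n)$ be the block of $\min C_n$. Since $E$ is simple, all labels are recurrent. Moreover, the records of $\bigcup_{g(n)=i}C_n$ are the points $\min C_n$ where $n$ is a record of $g$ with letter $i$. So $E_g$ has the same pattern as $g$. Apply Corollary \ref{silver} to the colouring induced on $\R_\tau$, and let $F=E_f$. This has the pattern $\tau_0$ of $E$, and its coarsenings with pattern $\tau$ are the relations $E_{gf}$, $g\in\R_\tau$.
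\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\sigma(n)=n\bmod l$. The set $p(E)$ meets each block in an infinite set. So we can choose classes $C_n$ not containing $0$ such that $\min C_n$ lies in block $\sigma(n)$ and $C_{n+1}$ lies entirely after $\min C_n$.

We claim that if $g$ has a gapless pattern, then $E_g$ has the same pattern. Fix $n$ with $g(n)=i$. Any record of $\bigcup_{g(m)=i}C_m$ which lies in $C_n$ comes after all $\min C_m$, $m<n$, and not after $\min C_n$. If $n$ is not a record of $g$, there is no such point. If $n$ is a record of $g$, then either $\sigma(n)=l-1$ or the previous record with letter $i$ has label $\sigma(n)+1$. In both cases the only such point is the first point of $C_n$ in block $\sigma(n)$, which is $\min C_n$. This proves the claim, and with it the first assertion.

Apply Corollary \ref{silver} to the colouring induced on $\R_\tau$ to get $f$. Let $e$ be a word with a gapless pattern in which each block is the last block of infinitely many letters. Then $F=E_{ef}$ is full, and its coarsenings are the relations $E_{gef}$. A word has a gapless pattern exactly when each non-blank position with label $j<l-1$ is preceded by a position with the same letter and label $j+1$. This property passes from $e$ to $ge$. So $E_{gef}$ has the gapless pattern of $ge$. When that pattern is $\tau$, we have $gef\in\R_\tau f$.
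\end{proof}

\begin{cor}\label{formula}
The formula of Theorem \ref{main3} holds for all $k\geq2$, $l\geq1$ and $n\geq0$.
\end{cor}
\begin{proof}
The full relations on $\omega\cdot l+n$ are the full relations on $\omega\cdot l$ with the last $n$ points added as singleton classes. A member of $\E_k(\omega\cdot l+n)$ is given by its restriction to $\omega\cdot l$, with $j$ classes say, and by one of $\rho(n,j,k)$ placements of the last $n$ points. A gapless pattern is determined by the partition of its terms according to class number, so there are $\gamma_l(j-1)$ gapless patterns with $j-1$ numbers. The formula thus counts the pairs consisting of a gapless pattern and a placement. By Theorem \ref{main2}, each pair occurs below every full relation, which gives the lower bound. Applying that theorem once for each pair gives the upper bound.
\end{proof}

\section{Equivalence relations with two classes}

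Suppose $L/{\sim}$ is an ordinal below $\omega^2$. Each $\sim$-class is finite or has type $\omega$, $\omega^*$ or $\omega^*+\omega$, and no two consecutive classes are finite. Hence a run of $\omega$ consecutive classes becomes equimorphic to $\omega\cdot\omega$, $\omega^*\cdot\omega$ or $(\omega^*+\omega)\cdot\omega$ once finitely many initial classes are removed. So a sum as in Theorem \ref{main4} exists. By Lemma \ref{equi} we may assume that $L=1+Q$, where $Q=Q_s+\dots+Q_1$ is a shortest such sum. The six types are indecomposable, so Lemma \ref{parts} applies.

Call a part $Q_i$ \emph{small} if it has type $1$, $\omega$ or $\omega^*$, and \emph{large} otherwise. A small part is a single \emph{block}. A large part is an $\omega$-sum of blocks of type $\omega$ or $\omega^*$. A \emph{sort} is the set of all blocks of one order type in one large part, so each large part has one or two sorts. Let $K_\kappa(t)$ be the $t$th block of the sort $\kappa$. If $\kappa$ and $\kappa'$ belong to the same part, then
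\begin{equation}\label{names}
t<t'\quad\text{implies}\quad K_\kappa(t)<K_{\kappa'}(t').
\end{equation}

Let $S$ be the union of the singleton parts and $d_0=|S|$. Enumerate $Q$ so that $S$ comes first, blocks of type $\omega$ are listed increasingly, blocks of type $\omega^*$ are listed decreasingly, and the blocks of each large part make their first appearances in increasing order. We identify $Q$ with $\omega$ by this enumeration and write $\minQ$ for minima in the original order. Let $\sigma(t)$ be the block of $t$, let $B^*$ be the set of blocks of type $\omega^*$, and let $\beta(K)$ be the first position in the block $K$.

A member of $\E_2(L)$ is identified with its class not containing $0$. This is a set $A\subseteq Q$ with a least element, which we also view as a word with values $1$ and $*$. A full relation is given by a \emph{copy}, that is, a disjoint family $(C_x)_{x\in Q}$ of such sets for which $x\mapsto\minQ C_x$ preserves the order of $Q$. Its coarsenings in $\E_2(L)$ are the sets $C[A]=\bigcup_{x\in A}C_x$, $A\in\E_2(L)$. For $f\in\M$, the fibre $f^{-1}(n)$ has a least element, which lies in the block $\sigma(n)$ and satisfies
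\begin{equation}\label{window}
\hat f(n)\leq\minQ f^{-1}(n)<\hat f(n+1).
\end{equation}
In particular the fibres of $f$ form a copy.

\subsection{Types and the lower bound}

Put $\tp(\emptyset)=\emptyset$. For $A\in\E_2(L)$ define
\[\tp(A)=\begin{cases}
(i,A\cap S)&\text{if $\minQ A$ lies in the small part $Q_i$},\\
(\kappa,\tp(A\cap\beta(K)))&\text{if $\minQ A$ lies in a block $K$ of sort $\kappa$}.
\end{cases}\]
Here $A\cap n$ is the set of positions in $A$ before $n$. By the choice of enumeration, $A\cap\beta(K)$ lies in parts above that of $K$, so the recursion terminates. Note that $\tp(A)=\tp(A\cap n)$ if $n\geq d_0$ and $n>\minQ A$.

Let $\Theta_0=\{\emptyset\}$, and obtain $\Theta_i$ by adding the following to $\Theta_{i-1}$. If $Q_i$ is small, add all $(i,T)$ with $S\cap Q_i\subseteq T\subseteq S\cap(Q_1\cup\dots\cup Q_i)$. If $Q_i$ is large, add all $(\kappa,\theta)$ where $\kappa$ is a sort of $Q_i$ and $\theta\in\Theta_{i-1}$. Then $|\Theta_i|=N_i$, and $\tp$ is a Borel colouring of $\E_2(L)$ with values in $\Theta_s\setminus\{\emptyset\}$.

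\begin{lem}\label{lower}
In every copy, each $\theta\in\Theta_s$ is the type of a finite union of members of the copy. Hence $\deg_2(L)\geq N_s-1$.
\end{lem}
\begin{proof}
Let $X$ be the set of minima of the copy. By Lemma \ref{parts}, $X\cap Q_i$ contains a copy of $Q_i$ for every $i$. In particular $S\subseteq X$. To realize $(i,T)$, take the members with minimum in $T$, together with one member with minimum in $Q_i$.

Next, each sort $\kappa$ has infinitely many blocks which meet $X$ in an infinite set. Indeed, within the part of $\kappa$, the set $X$ contains an increasing sequence of sets having the order type of the blocks in $\kappa$. Each of them is bounded in that part, so it has infinite intersection with some block, necessarily in $\kappa$. No block serves for two of them.

Now let $(\kappa,\theta)\in\Theta_s$, and let $A$ be a finite union of type $\theta$. Choose a block $K\in\kappa$ as above so late that $\tp(A\cap\beta(K))=\theta$. Choose a member $C$ with minimum in $K$ which lies entirely after $\beta(K)$. Then $\tp(A\cup C)=(\kappa,\theta)$.
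\end{proof}

\subsection{Two reductions}

The first reduction is a Baire category argument of the kind used in \cite{CS} and \cite{PV}.

\begin{lem}\label{baire}
For every finite Souslin measurable colouring $c$ of $\E_2(L)$ there is a copy $(C_x)$ such that $c(C[A])=c(C[A\cap n])$ whenever $n\geq d_0$ and $n>\minQ A$.
\end{lem}
\begin{proof}
For each $y$, the sets with least element $y$ form a compact space $\Omega_y$. Choose dense open sets $O_{y,0}\supseteq O_{y,1}\supseteq\cdots$ in $\Omega_y$ and a locally constant function $c_y$ on $O_{y,0}$ which agrees with $c$ on $\bigcap_nO_{y,n}$.

We build $f\in\M$ by finite initial segments, keeping $\minQ f^{-1}(x)=\hat f(x)$. Start with the identity below $d_0$. At stage $n\geq d_0$ the letters smaller than $n$ have appeared. Treat each non-empty $u\subseteq n$ in turn, writing $x=\minQ u$ and $y=\hat f(x)$. The part of $f^{-1}(u)$ decided so far determines a non-empty basic open subset of $\Omega_y$. Shrink it to a basic open subset of $O_{y,n}$ on which $c_y$ is constant. Extend $f$ accordingly, sending the new members to $x$ and the other new positions to $*$. End the stage by writing $n$ at the next position with label $\sigma(n)$, with blanks before it.

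Let $C_x=f^{-1}(x)$. For $A$ and $n$ as in the statement, put $y=\hat f(\minQ A)$. Both $C[A]$ and $C[A\cap n]$ belong to every $O_{y,m}$ and to the open set chosen for $A\cap n$ at stage $n$. So they have the same colour.
\end{proof}

The second reduction iterates Theorem \ref{php} along a well-founded tree. We use the following form of fusion. If $e_d\in\M_d$ for all $d\geq m$, then the products $e_d\cdots e_m$ and their functions $\widehat{e_d\cdots e_m}$ are eventually constant at each argument. Conditions (a)--(c) pass to the limit $e$, so $e\in\M_m$. Applying this to tails of the sequence shows that $e\in\M_{d+1}e_d\cdots e_m$ for every $d\geq m$.

A \emph{history} is a sequence $h=(a_0,\dots,a_r)$ of finite words, each properly extending the previous one, with $|a_0|=d_0$. Put $|h|=|a_r|$ and $hf=(a_0f,\dots,a_rf)$. A \emph{procedure} is a tree $\T$ of histories, with a single root $(a_0)$ and no infinite branch, in which every non-terminal node $h$ carries an \emph{instruction} $(i,p)$. The immediate successors of $h$ are required to be exactly the histories $h^\frown b$ with $b\in\Ext(a_r,i,p)$.

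\begin{lem}\label{proc}
For every finite colouring of the terminal nodes of a procedure $\T$ and every $f\in\M$, there is $e\in\M$ such that all terminal nodes of the form $hef$ have the same colour.
\end{lem}
\begin{proof}
Say that $f$ \emph{decides} $h$ if all terminal nodes $h'f$, with $h'$ extending $h$, have the same colour. In that case $ef$ also decides $h$ for every $e\in\M_{|h|}$. We show, by induction on the rank of $hf$, that if $hf\in\T$ then $ef$ decides $h$ for some $e\in\M_{|h|}$. The lemma is the case of the root, which $\M$ fixes.

There is nothing to prove if $hf$ is terminal. Otherwise let $(i,p)$ be its instruction and let $a$ be the last word of $h$. By Lemma \ref{inv}, $(h^\frown b)ef$ is an immediate successor of $hf$ whenever $b\in\Ext(a,i,p)$ and $e\in\M_{|h|}$. For each $d>|h|$ in turn, finitely many uses of the inductive hypothesis give $e_d\in\M_d$ such that $e_d\cdots e_{|h|+1}f$ decides $h^\frown b$ for all such $b$ of length $d$. If $e$ is the fusion, then $ef$ decides every such $h^\frown b$. Let $\chi(b)$ be the corresponding colour.

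By Theorem \ref{php} there is $e'\in\M_{|h|}$ such that $\chi(be')$ is constant. Suppose $h'$ extends $h$ and $h'e'ef$ is terminal. By Lemma \ref{inv}, $h'$ extends $h^\frown b$ for some $b\in\Ext(a,i,p)$. Then $h'e'$ extends $h^\frown be'$, so the colour of $h'e'ef$ is $\chi(be')$. Thus $e'ef$ decides $h$.
\end{proof}

\subsection{The upper bound}

We will build a copy whose members reach their minima by passing through the higher blocks one at a time. A union of members then does the same, and so follows a procedure which depends only on its type.

Fix an infinite block $p_0$, and call the instruction $(*,p_0)$ a \emph{marker}. The \emph{height} of a finite word is the least label at which it has the letter $1$, or $\infty$ if there is none. Let $K$ be an infinite block, and let $H$ be $\infty$ or a block in a higher part. A \emph{descent from $H$ to $K$} visits the infinite parts which have a block in $[K,H]$, from the highest to the lowest, and issues these instructions:
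\begin{enumerate}[(i)]
\item In a small part $K'$, issue $(1,K')$.
\item In a large part containing $H$, issue $(1,K')$ for each of its blocks $K'\leq H$, in decreasing order.
\item In any other large part, first issue a marker. If the marker is placed at position $t$, let $J=K_\kappa(t)$, where $\kappa$ is a fixed sort of that part. Then issue $(1,K')$ for each block $K'$ of the part with $K\leq K'\leq J$, in decreasing order.
\end{enumerate}
Whenever the target $K$ lies in a large part, it will have been named by an earlier marker. By \eqref{names}, the descent then ends with $(1,K)$.

Each $\theta\in\Theta_s\setminus\{\emptyset\}$ has the form $(\kappa_r,(\dots,(\kappa_1,\theta_0)\dots))$ with $r\geq0$, where $\theta_0$ is $\emptyset$ or $(i,T)$. In the first case put $T=\emptyset$. The procedure $\T_\theta$ starts from the word of length $d_0$ coding $T$ and runs as follows:
\begin{enumerate}
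\item If $\theta_0=(i,T)$ and $Q_i$ is infinite, descend from the current height to $Q_i$.
\item For $j=1,\dots,r$, issue a marker. If it is placed at $t$, descend from the current height to $K_{\kappa_j}(t)$.
\item Issue a final marker and stop.
\end{enumerate}
The number of markers is bounded, and the instructions between two markers form a finite list. So $\T_\theta$ has no infinite branch.

\begin{thm}\label{upper}
$\deg_2(L)=N_s-1$.
\end{thm}
\begin{proof}
By Lemma \ref{lower} we need only the upper bound. Let $c$ be a finite Souslin measurable colouring. After composing with the copy from Lemma \ref{baire}, we may assume that
\begin{equation}\label{cont}
c(A)=c(A\cap n)\quad\text{whenever $n\geq d_0$ and $n>\minQ A$}.
\end{equation}
Colour each terminal node of each $\T_\theta$ by the $c$-colour of the finite set coded by its last word. Apply Lemma \ref{proc} to these procedures one after another. We get $f\in\M$ and colours $c_\theta$ such that every terminal node of $\T_\theta$ of the form $hf$ has colour $c_\theta$.

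We define finite sets $D_x\subseteq\omega$ and a map $\varphi$ on blocks. Let $D_x=\{x\}$ for $x<d_0$, and let $\varphi$ fix the small parts. Treat $x=d_0,d_0+1,\dots$ in turn, always choosing positions later than all those chosen before. Let $K=\sigma(x)$. First choose a position $m_x$ with label $p_0$. If $K$ has sort $\kappa$ and $x=\beta(K)$, put $\varphi(K)=K_\kappa(\hat f(m_x))$. Then carry out a descent from $\infty$ to $\varphi(K)$, choosing for each instruction a position with the required label. A marker chosen at $m$ is counted in (iii) as placed at $\hat f(m)$. Let $D_x$ consist of the positions chosen for the instructions with letter $1$.

Put $C_x=f^{-1}(D_x)$. The map $\varphi$ preserves sorts, and it is increasing by \eqref{names}. The point $\minQ C_x$ lies in $\varphi(\sigma(x))$, and by \eqref{window} its position increases with $x$. Hence $(C_x)$ is a copy. Fix $A\in\E_2(L)$ and let $\theta=\tp(A)$. We show that $c(C[A])=c_\theta$, which will finish the proof. Choose $n\geq d_0$ with $n>\minQ A$.

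\begin{claim*}
There is a history $h$, made of initial segments of the word $D[A]$ and ending at position $m_n$, such that $hf$ is a terminal node of $\T_\theta$.
\end{claim*}

By Lemma \ref{inv} it suffices to execute the instructions of $\T_\theta$ along $D[A]$, counting a marker at $m$ as placed at $\hat f(m)$. Put $A_r=A$. For $j=r,\dots,1$, let $K_j$ be the block of $\minQ A_j$ and let $A_{j-1}=A\cap\beta(K_j)$. Then $K_j$ has sort $\kappa_j$ and $\tp(A_0)=\theta_0$. In particular $D[A]$ begins with the root. Put the $j$th marker of step (2) at $m_{\beta(K_j)}$, and the final marker at $m_n$. These positions are blank. The part of $D[A]$ before the $j$th marker is $D[A_{j-1}]$, and the target named by this marker is $\varphi(K_j)$.

Consider the stretch in which some descent, from $H$ to $K$ say, must be executed. There $D[A]$ consists of successive sets $D_y$, each built by a descent to a block $\geq K$, and at least one built by a descent to $K$. Suppose we reach such a set $D_y$ at height $H'$. Inductively, either no instruction of the descent has been executed and $H'=H$, or the last one executed was $(1,H')$.

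If $H'$ lies in a large part, then it was named by a marker earlier than those used for $D_y$. So if $D_y$ enters that part, it does so above $H'$, by \eqref{names}. Thus, whenever $H'$ is an infinite block, $D_y$ cannot get below $H'$ without passing through it. The members of $D_y$ with label above $H'$ carry free symbols, by (F2). A member with label $H'$ either executes the opening instruction $(1,H)$, if this is still pending, or is free by (F3). The remaining members of $D_y$, together with the markers chosen for the large parts below $H'$, execute exactly the next instructions of the descent. This continues the induction. So the descent is completed, and all later symbols in the stretch are free.

If step (1) is not called for, then $A_0\subseteq S$, and $D[A]$ is blank between the root and the first marker. This proves the claim.

The last word of $hf$ codes $C[A]\cap\hat f(m_n)$. This set contains $\minQ C[A]$ by \eqref{window}. Hence $c(C[A])=c_\theta$ by \eqref{cont}.
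\end{proof}

For the ordinal $\omega^2\cdot m+\omega\cdot l+n$, the shortest sum has $m$ parts $\omega^2$, $l$ parts $\omega$ and $n$ singletons. The recursion gives $N_n=2^n$, $N_{n+l}=2^n(l+1)$ and $N_s=2^{m+n}(l+1)$.

\section{Linear orders with infinite degrees}

Fix any enumeration $\prec$ of $L$ of type $\omega$, and define records of subsets of $L$ as in the introduction. A set with a least element has finitely many records. A \emph{staircase} of a relation $F$ is a sequence $C_1,\dots,C_r$ of classes not containing $0$, with minima $m_1>\dots>m_r$, such that each $C_{i+1}$ lies entirely after $m_i$. The records of $C_1\cup\dots\cup C_r$ come from $C_1,\dots,C_r$ in this order, and they include every $m_i$. The colourings below count oscillations, a familiar source of negative partition relations. All of them are Borel.

\begin{lem}\label{neg3}
If $L$ contains $\omega^*$ or $\omega^2$, then $\deg_k(L)=\infty$ for all $k\geq3$.
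\end{lem}
\begin{proof}
Fix $q$. Given $G\in\E_k(L)$, list the records of the complement of the class of $0$. Colour $G$ by the number, modulo $q$, of pairs of consecutive records which are not $G$-equivalent.

Every full $F$ has staircases of every length $r$. We can choose the minima along a copy of $\omega^*$ in $p(F)$, or from $r$ successive copies of $\omega$ taken from right to left. For $r\geq k-1$, distribute $C_1,\dots,C_r$ cyclically among $k-1$ classes and put everything else with $0$. The result has colour $r-1$, so all $q$ colours occur.
\end{proof}

An order containing neither $\omega^*$ nor $\omega^2$ is an ordinal below $\omega^2$. So Lemma \ref{neg3} and Corollary \ref{formula} prove Theorem \ref{main3}. With two classes we have to recover the length of a staircase from its union alone.

\begin{lem}\label{neg2a}
Suppose $L$ contains $\omega^n$ for every $n$, or contains a sequence $Y_0>Y_1>\cdots$ of infinite sets. Then $\deg_2(L)=\infty$.
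\end{lem}
\begin{proof}
Let $A$ have least element $x$. For $y\preceq x$, let $\nu_A(y)$ be the first $y'\in A$ such that the interval $(x,y']$ of $L$ contains no point $\preceq y$. The map $\nu_A$ is non-decreasing with respect to $\prec$, it fixes $x$, and $y\prec\nu_A(y)\preceq x$ for $y\prec x$. Let $N(A)$ be the number of iterations of $\nu_A$ leading from the first point of $A$ to $x$. We colour $A$ by $N(A)$ modulo $2q$, and show that at least $q$ colours occur below every full $F$.

For $n\geq1$, call a set \emph{$n$-large} if it has type $\omega^n$ or is the union of a sequence $Y_0>Y_1>\cdots$ of infinite sets. An $(n+1)$-large set $Y$ has a point $z$ with two properties. First, infinitely many points of $Y$ are above $z$. Second, for each finite $Z\subseteq L$ there is an $n$-large subset of $Y$ below $z$ whose convex hull in $L$ misses $Z$. To see this, use final segments of the initial copy of $\omega^n$ in the first case, and the sets $\bigcup_{i\geq j}Y_i$ in the second.

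Let $r=2q$ and take an $r$-large $X_1\subseteq p(F)\setminus\{0\}$. Given the $(r-i+1)$-large set $X_i$, where $i<r$, choose such a point $z_i\in X_i$. Choose a class $C_i$ with minimum $m_i\in X_i$ above $z_i$, lying entirely after $z_i$ and after the minima already chosen. Then choose an $(r-i)$-large $X_{i+1}\subseteq X_i$ below $z_i$ whose convex hull has no point $\preceq m_i$. Finally choose $C_r$ with minimum $x=m_r\in X_r$, lying entirely after $m_{r-1}$. This is a staircase.

Let $A=C_j\cup\dots\cup C_r$. Its first point is in $C_j$ and is $\preceq m_j$. Suppose $j\leq i<r$, $y\in C_i$ and $y\preceq m_i$. The interval $(x,m_{i+1}]$ lies in the convex hull of $X_{i+1}$, so $\nu_A(y)\preceq m_{i+1}$. On the other hand, $z_i\prec y$ and $z_i\in(x,y']$ for all $y'\in C_j\cup\dots\cup C_i$. Hence $\nu_A(y)\in C_{i+1}$.

So after $r-j$ steps we reach a point $y\in C_r$, and on $C_r$ the maps $\nu_A$ and $\nu_{C_r}$ agree. If $u$ is the first point of $C_r$, then $u\preceq y\preceq\nu_A(u)$ by monotonicity. Therefore
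$$N(A)-N(C_r)\in\{r-j-1,\ r-j\}.$$
Taking $r-j=0,2,\dots,2q-2$ gives $q$ different colours.
\end{proof}

\begin{lem}\label{neg2b}
If $L/{\sim}$ is an ordinal $\delta$ with $\omega^2\leq\delta<\omega^\omega$, then $\deg_2(L)=\infty$.
\end{lem}
\begin{proof}
Let $\beta(K)$ be the first point of the $\sim$-class $K$. If $\min A\in K$, put $A'=\{y\in A:y\prec\beta(K)\}$, a finite proper subset of $A$. Colour $A$ by the number, modulo $q$, of iterations of this operation needed to reach $\emptyset$.

Let $F$ be full and let $e:L\to p(F)$ be an isomorphism. Say $\omega^d\leq\delta<\omega^{d+1}$. No two consecutive $\sim$-classes are finite, so the infinite classes have order type at least $\omega^d$. The images under $e$ of distinct classes never meet the same class of $L$. For an infinite class $K$, either $e[K]$ has infinite intersection with some class, or it meets infinitely many classes. In any partition of $\omega^d$ into two sets, one has type $\omega^d$. So one of the two alternatives holds for a set of classes of type $\omega^d$. The second would give $\delta\geq\omega^{d+1}$. Hence the classes which meet $p(F)$ in an infinite set have order type at least $\omega^d\geq\omega^2$.

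For any $r$ we can therefore choose, alternately, such classes $K_1>\dots>K_r$ and the members of a staircase of $F$, so that $m_i\in K_i$, $C_i$ lies entirely after $\beta(K_i)$, and $m_i\prec\beta(K_{i+1})$. Iterating the operation on $C_1\cup\dots\cup C_r$ gives sets with minima $m_{r-1},\dots,m_1$, and then $\emptyset$. The colour is $r$, so all $q$ colours occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
If $L/{\sim}$ is not well-ordered, take pairwise inequivalent points $x_0>x_1>\cdots$. The intervals $(x_{n+1},x_n]$ are infinite, so Lemma \ref{neg2a} applies. It also applies if $L/{\sim}$ is an ordinal $\geq\omega^\omega$. Lemma \ref{neg2b} and Theorem \ref{upper} cover the remaining cases. Finally, an ordinal $\alpha$ satisfies $\alpha/{\sim}<\omega^2$ exactly when $\alpha<\omega^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
The sequence $(N_i)$ is strictly increasing, so $N_s=2$ forces $s=1$. This gives (i). In the formula of Theorem \ref{main3}, the term $j=k$ is $\gamma_l(k-1)k^n$, which exceeds $1$ unless $l=1$ and $n=0$. This gives (ii).

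For (iii), the full relations on $\omega+n$ are those on $\omega$ with $n$ singletons added, so the dual Silver theorem applies. For every other $L$ and every $q$, we find a Borel colouring with $q$ colours, all of which occur among the full coarsenings of every full $F$.

If $L=\omega\cdot l+n$ with $l\geq2$, then infinitely many gapless patterns are patterns of full relations on $\omega\cdot l$. By Theorem \ref{main2} it suffices to give $q$ of them different colours. So assume that $L$ contains $\omega^*$ or $\omega^2$.

By Laver's theorem, $L\setminus\{0\}$ is equimorphic to a sum $Q$ as in Lemma \ref{parts}. Pull back the parts of $Q$ along an embedding to write $L\setminus\{0\}=L_s+\dots+L_1$. By that lemma, $L_j$ is equimorphic to $Q_j$, and $p(F)\cap L_j$ contains a copy of $L_j$ for every full $F$. Fix $i$ such that $L_i$ contains $\omega^*$ or $\omega^2$. Given a full $G$, let $C$ and $C'$ be the classes of the first two points of $p(G)\cap L_i$. Colour $G$ by the number, modulo $q$, of times that consecutive records of $C\cup C'$ lie in different classes.

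Let $F$ be full and let $X\subseteq p(F)\cap L_i$ be a copy of $L_i$. We seek a staircase $C_1,\dots,C_q$ with minima in $X$, and a copy $Y\subseteq X$ of $L_i$ whose classes lie entirely after $m_q$ and whose first two points are below $m_q$.

Suppose first that $X$ embeds in a proper initial segment of itself. Iterating gives $x_0>x_1>\cdots$ in $X$ with a copy of $X$ below each $x_n$. Choose the $m_j$ among these points, and then choose $Y$ below $m_q$, avoiding a suitable finite set.

Otherwise $I+X$ embeds in $X$ for every proper initial segment $I$, by indecomposability. Let $I_0$ be an infinite proper initial segment. By Laver's theorem, $I_0$ has an initial segment $I$ consisting of a finite set followed by an infinite indecomposable order. Then $I$ embeds in the complement of any finite subset of $I_0+I$. Take a copy of $I_0+I+I_0\cdot q+X$ in $X$. Choose the $m_j$ in the $q$ middle copies of $I_0$, from right to left. Next choose a copy of $I$ in $I_0+I$ whose classes lie after $m_q$. Complete it to $Y$ by a copy of $X\setminus I$ in the last summand, whose classes lie after the first two points of that copy of $I$.

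Now retain the classes of $F$ with minima in $Y$ and in chosen copies of the other $L_j$, and merge all other classes with that of $0$. This gives a full $G\leq F$. Move $C_q,C_{q-1},\dots,C_1$ one at a time out of the class of $0$, putting them alternately into $C$ and $C'$. The minimal representatives do not change, and each move after the first increases the count by one. So all $q$ colours occur.
\end{proof}

Theorem \ref{main5}(iii) shows that an infinite-dimensional theorem beyond $\omega+n$ needs some restriction on the relations being coloured. Theorem \ref{main1} allows any pattern below a simple relation, and Theorem \ref{main2} allows any gapless pattern below a full relation on $\omega\cdot l$. We have not determined what happens below an arbitrary relation of a given pattern.

\begin{prob}
Characterize the patterns $\tau$ such that, for every $E\in\E^\tau(\alpha)$ and every finite Borel colouring of $\E^\tau(\alpha)$, there is $F\in\E^\tau(\alpha)\restriction E$ for which $\E^\tau(\alpha)\restriction F$ is monochromatic.
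\end{prob}

\end{document}
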